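\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting $n$-queens configurations by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simkin proved that $n$ non-attacking queens can be placed on an $n\times n$ board in $((1+o(1))ne^{-\alpha})^n$ ways, for a constant $1.94<\alpha<1.9449$. We give a short, self-contained proof. The main step is an induction on the number of rows, which shows that a weighted count of partial configurations is determined by the minimum of an explicit function. This one lemma replaces both the entropy method in the upper bound and the analysis of a random process in the lower bound. The numerical bounds on $\alpha$ come from closed-form test functions and can be checked on a pocket calculator. We also recover Simkin's theorem on the shape of a typical configuration.
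\end{abstract}

\maketitle

\section{Introduction}

Let $\mQ(n)$ be the number of $n$-queens configurations, that is, sets of $n$ positions on the $n\times n$ board with no two in a common row, column, or diagonal. This paper gives a new proof of the following theorem.

\begin{thm}[Simkin \cite{Simkin}]\label{thm:main}
There is a constant $\alpha$ with $1.94<\alpha<1.9449$ such that
\[
\lim_{n\to\infty}\frac{\mQ(n)^{1/n}}{n}=e^{-\alpha}.
\]
\end{thm}

Before Simkin's work the limit points of $\mQ(n)^{1/n}/n$ were known to be below $e^{-1.58}$, by Luria \cite{Luria}, and at least $e^{-3}$, by Luria and Simkin \cite{LS} and independently by Bowtell and Keevash \cite{BK}. Afterwards, Nobel, Agrawal, and Boyd \cite{NAB} solved large instances of convex programs due to Simkin and Knuth and obtained $\alpha\approx1.944001$. Their computation takes Simkin's variational formula for $\alpha$ as given, and we know of no earlier proof of Theorem \ref{thm:main} other than the original. The older literature is surveyed in \cite{BS}.

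A few more lines give Simkin's description of a typical configuration. Rescale the board to $[-1/2,1/2]^2$, and for a configuration $q$ let $\gamma_q$ be the uniform probability measure on the union of its $n$ squares. Write $d_\diamond(\gamma,\gamma')$ for the supremum of $|\gamma(T)-\gamma'(T)|$ over rectangles $T$ with sides parallel to the diagonals.

\begin{thm}[Simkin \cite{Simkin}]\label{thm:structure}
There is a probability measure $\gamma^*$ such that, for each fixed $\delta>0$, a uniformly random $n$-queens configuration $q$ satisfies $\Prob[d_\diamond(\gamma_q,\gamma^*)\ge\delta]\le\exp(-\Omega_\delta(n))$.
\end{thm}

\subsection{Matchings, potentials, and induction}

The proof in \cite{Simkin} constructs a compact space of limit objects and counts the configurations near each of them. Its upper bound uses the entropy method, with separate bookkeeping for black and white squares. Its lower bound follows a random placement process by martingale estimates and then shows that the outcome contains many absorbers.

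We work instead with the sum $Z$ of the weights of all \emph{partial} configurations, where each queen has weight $n^{-1/2}$. This sum satisfies a recurrence: a given row is either empty or contains one queen. We compare $\log Z$ with the minimum $\psi$ of a potential that has one variable for each row, column, and diagonal. The equation saying that a derivative of the potential vanishes is, up to a small error, the same recurrence for $e^{\psi}$. Induction then bounds $Z$ from both sides (Lemma \ref{lem:key}). The argument uses no regularity, so the unequal lengths of the diagonals cause no difficulty. To pass from partial to complete configurations we set a few diagonals aside in advance. \emph{Every} nearly complete configuration that avoids them can be completed, so there is no random process to follow.

Several ingredients come from earlier work. The entropy functional of Section \ref{sec:profiles} is Simkin's. So are the ideas of creating slack on the diagonals by mixing with a fixed density and of bounding $\alpha$ by a primal and a dual certificate. The completion step is a counting version of the use of reserved colors and short switchings for rainbow matchings; see Montgomery, Pokrovskiy, and Sudakov \cite{MPS} and, for queens, Glock, Munh\'a Correia, and Sudakov \cite{GMS}. Our switch is one queen longer than the absorber of \cite{LS}.

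Formulas like the one in Lemma \ref{lem:key} are known as Bethe approximations; see \cite{Lelarge} for matchings in bipartite graphs and \cite{JPPS} for independent sets in hypergraphs. Perfect matchings are counted through fractional matchings of maximum entropy in \cite{CK,KSW}. For regular hypergraphs, Lee \cite{Lee} obtains finer estimates of the matching partition function by random greedy and entropy arguments. Induction on a quantity defined by minimization is familiar from Gurvits's proof of the van der Waerden bound \cite{Gurvits}. We have not seen the two-sided induction of Section \ref{sec:induction} elsewhere.

Section \ref{sec:profiles} defines $\alpha$ and splits Theorem \ref{thm:main} into an upper bound, a lower bound, and a numerical claim. Section \ref{sec:induction} contains the induction. The three parts are proved in Sections \ref{sec:upper}, \ref{sec:lower}, and \ref{sec:explicit}. Theorem \ref{thm:structure} is deduced in Section \ref{sec:structure}, and Section \ref{sec:remarks} has some final comments.

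\subsection{Notation}

The position $(i,j)\in[n]^2$ lies in row $i$ and column $j$. A \textbf{line} is a row, a column, or a diagonal of either direction, and $V$ is the set of all $6n-2$ lines. We identify a position $z$ with the set of the four lines through it. Thus $v\in z$ means that $v$ passes through $z$, and two distinct lines belong to at most one common position. A \textbf{partial configuration} is a set of pairwise disjoint positions, which we call its queens. For $u=(u_v)$ and a set $S$ of lines, $u^S=\prod_{v\in S}u_v$.

Let $I=[-1/2,1/2)$. The \textbf{$m$-grid} is the partition of $I^2$ into $m^2$ equal half-open squares. Positions correspond to the squares of the $n$-grid, and $\hat z$ denotes the center of the square of $z$. The centers along a diagonal satisfy $y+x=s$ or $y-x=s$, where $s=j/n$ for an integer $|j|<n$. We call $s$ the \textbf{offset} of the diagonal.

We put $\eta(t)=-t\log t$ and $\eta(0)=0$. This function is concave, at most $1/e$, and nonnegative on $[0,1]$. Asymptotic notation refers to $n\to\infty$, and \textbf{w.h.p.}\ means with probability $1-o(1)$.

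\section{Profiles}\label{sec:profiles}

\begin{definition}
Let $\mF$ be the set of functions $g:I^2\to[0,\infty)$, extended by zero to the plane, that are polynomial on each square of some $m$-grid and whose diagonal marginals
\[
g^{\pm}(s)=\int g(x,s\mp x)\,dx
\]
are at most $1$. The \textbf{entropy} of $g\in\mF$ is
\[
H(g)=\int_{I^2}\eta(g)+\int_{-1}^1\eta(1-g^+)+\int_{-1}^1\eta(1-g^-)-3.
\]
We call $g\in\mF$ a \textbf{profile} if $\int g(x,t)\,dt=\int g(t,y)\,dt=1$ for all $x,y\in I$. Let $H^*$ be the supremum of $H$ over all profiles.
\end{definition}

Any two grids have a common refinement, so $\mF$ and the set of profiles are convex. The functional $H$ is concave and bounded above. On profiles it equals the Q-entropy of \cite{Simkin}.

\begin{ex}\label{ex:kappa}
Let $P(t)=(3t^2-1)/2$ and
\[
\kappa(x,y)=1-\tfrac56P(2x)P(2y).
\]
On $[-1,1]$ we have $|P|\le1$ and $\int P=0$. Hence $1/6\le\kappa\le2$, and the horizontal and vertical integrals of $\kappa$ equal $1$. For $0\le s\le1$,
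\[
\kappa^+(s)=\int_0^{1-s}\left(1-\tfrac56P(s+t)P(s-t)\right)dt=1-h(s),
\qquad h(s)=\frac{1+s+10s^3-6s^5}{6}.
\]
By symmetry $\kappa^\pm(s)=1-h(|s|)\le5/6$ on $[-1,1]$. So $\kappa$ is a profile.
\end{ex}

\begin{obs}\label{obs:riemann}
Fix a profile $g$. Uniformly over lines $v$, the sum $\frac1n\sum_{z\ni v}g(\hat z)$ is $1+O(1/n)$ for a row or column and $g^\pm(s)+O(1/n)$ for a diagonal with offset $s$. Indeed, these are Riemann sums, and the restrictions of $g$ to straight lines have uniformly bounded variation.
\end{obs}

Theorem \ref{thm:main}, with $\alpha=-H^*$, follows from the next two statements.

\begin{thm}\label{thm:bounds}
Let $L_n=\frac1n\log(\mQ(n)/n^n)$.
\begin{itemize}
\item \textbf{Upper bound}: $\limsup_{n\to\infty}L_n\le H^*$.
\item \textbf{Lower bound}: $\liminf_{n\to\infty}L_n\ge H(g)$ for every profile $g$.
\end{itemize}
\end{thm}

\begin{clm}\label{clm:numbers}
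$-1.9449<H^*<-1.94$.
\end{clm}

\section{Counting partial configurations}\label{sec:induction}

\subsection{The induction}

Give each position $z$ a weight $w_z\in[0,\omega]$. For $U\subseteq V$ let
\[
Z(U)=\sum_M\prod_{z\in M}w_z,
\]
where $M$ ranges over the partial configurations, including the empty one, that use only lines in $U$. For $u\in(0,\infty)^U$ define
\[
\Psi_U(u)=\sum_{v\in U}(u_v-1-\log u_v)+\sum_{z\subseteq U}w_zu^z,
\qquad
\psi(U)=\min_u\Psi_U(u).
\]
The minimum is attained, since every term is nonnegative and $t-1-\log t\to\infty$ as $t\to0$ or $t\to\infty$. Let $u$ be a minimizer. Put $p_z=w_zu^z$ for $z\subseteq U$ and $p_z=0$ otherwise. Differentiating in $u_v$ gives
\begin{equation}\label{eq:stationary}
u_v+\sum_{z\ni v}p_z=1\qquad(v\in U).
\end{equation}
In particular $u_v\le1$, and so $p_z\le\omega u_v\le\omega$ whenever $v\in z\subseteq U$.

\begin{lem}\label{lem:key}
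If $U$ contains $r$ rows then $|\log Z(U)-\psi(U)|\le24\omega r$.
\end{lem}

We first find the effect on $\psi$ of deleting a few lines.

\begin{clm}\label{clm:delete}
Let $u$ minimize $\Psi_U$ and let $S\subseteq U$ with $|S|\le4$. Then
\[
\left|\psi(U\setminus S)-\psi(U)-\log u^S\right|\le24\omega.
\]
\end{clm}

\begin{proof}
Let $W=U\setminus S$, and write $u$ also for its restriction to $W$. Removing from $\Psi_U(u)$ the terms that involve $S$, and using \eqref{eq:stationary} for $v\in S$, we get
\[
\Psi_W(u)=\psi(U)+\log u^S+\sum_{z\cap S\ne\emptyset}(|z\cap S|-1)p_z.
\]
The last sum is between $0$ and $6\omega$, because each pair of lines in $S$ belongs to at most one position. Since $\psi(W)\le\Psi_W(u)$, it remains to show that $\psi(W)\ge\Psi_W(u)-24\omega$.

For $v\in W$ let $\delta_v$ be the sum of $p_z$ over the positions $z\ni v$ that meet $S$. There are at most four of these, so $\delta_v\le4\omega u_v$. The positions meeting $S$ have total $p$-weight at most $4$ and each has at most three lines in $W$, so $\sum_{v\in W}\delta_v\le12$. Write an arbitrary point of $(0,\infty)^W$ as $u'_v=u_ve^{t_v}$. By the inequality $e^t-1\ge t$ and \eqref{eq:stationary},
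\begin{align*}
\Psi_W(u')-\Psi_W(u)
&=\sum_{v\in W}\bigl(u_v(e^{t_v}-1)-t_v\bigr)+\sum_{z\subseteq W}p_z\bigl(e^{\sum_{v\in z}t_v}-1\bigr)\\
&\ge\sum_{v\in W}\bigl(u_v(e^{t_v}-1)-t_v+(1-u_v-\delta_v)t_v\bigr)\\
&=\sum_{v\in W}\bigl(u_v(e^{t_v}-1-t_v)-\delta_vt_v\bigr).
\end{align*}
A term with $t_v\le0$ is nonnegative. A term with $t_v>0$ is at least
\[
\frac{u_vt_v^2}{2}-\delta_vt_v\ge-\frac{\delta_v^2}{2u_v}\ge-2\omega\delta_v.
\]
Hence the sum is at least $-24\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We use induction on $r$. If $r=0$ then $U$ contains no position, so $Z(U)=1$ and $\psi(U)=0$. Otherwise let $v\in U$ be a row. It is either empty or contains one queen, so
\[
Z(U)=Z(U\setminus\{v\})+\sum_{z:\,v\in z\subseteq U}w_zZ(U\setminus z).
\]
Each set on the right has $r-1$ rows. By induction and Claim \ref{clm:delete}, the right side is within a factor $e^{24\omega r}$ of
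\[
e^{\psi(U)}\Bigl(u_v+\sum_{z:\,v\in z\subseteq U}w_zu^z\Bigr),
\]
and by \eqref{eq:stationary} this equals $e^{\psi(U)}$.
\end{proof}

\subsection{Fractional configurations}

From now on, unless we say otherwise, every position has weight $n^{-1/2}$. Put $\phi(U)=\psi(U)/n-\frac12\log n$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:Z}
n^{-n/2}Z(U)=\exp\bigl(n\phi(U)+O(\sqrt n)\bigr).
\end{equation}

\begin{definition}
A \textbf{fractional configuration} is a function $p:[n]^2\to[0,1]$ such that $p(v):=\sum_{z\ni v}p_z\le1$ for every line $v$. Its \textbf{deficiency} is $\eps(p)=1-\frac1n\sum_zp_z$, and its entropy is
\[
H_n(p)=\frac1{n^2}\sum_z\eta(np_z)+\frac1n\sum_{v\in V}\eta(1-p(v))-3(1-\eps(p)).
\]
\end{definition}

\begin{lem}\label{lem:dual}
If a fractional configuration $p$ vanishes on all $z\not\subseteq U$ then
\[
\phi(U)\ge H_n(p)-\tfrac12\eps(p)\log n.
\]
Equality holds for the fractional configuration in \eqref{eq:stationary}.
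\end{lem}

\begin{proof}
For $a\ge0$ and $b>0$ we have $b\ge a+a\log b+\eta(a)$, with equality if $a=b$. Let $u$ minimize $\Psi_U$. Apply the inequality to $(a,b)=(p_z,n^{-1/2}u^z)$ for $z\subseteq U$ and to $(a,b)=(1-p(v),u_v)$ for $v\in U$. The multiples of $\log u_v$ cancel and $\sum_vp(v)=4\sum_zp_z$, so
\[
\psi(U)\ge\sum_z\bigl(\eta(p_z)-\tfrac12p_z\log n-3p_z\bigr)+\sum_{v}\eta(1-p(v))
=nH_n(p)+\tfrac12(1-\eps(p))\,n\log n.
\]
For the $p$ in \eqref{eq:stationary}, every application has $a=b$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Since $Z(V)\ge n^{-n/2}\mQ(n)$, equation \eqref{eq:Z} gives $L_n\le\phi(V)+o(1)$. We will construct a profile with entropy at least $\phi(V)-o(1)$.

Let $p$ be as in \eqref{eq:stationary} for $U=V$, and let $\eps=\eps(p)$. Then $\eps>0$, because every $u_v$ is positive. Applying Lemma \ref{lem:dual} to the constant function $1/n$ and to $p$, we get
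\[
-3\le\phi(V)=H_n(p)-\tfrac12\eps\log n\le3-\tfrac12\eps\log n.
\]
Hence $\eps=o(1)$.

Let $f$ be the function equal to $np_z$ on the square of each position $z$. The marginals $f^\pm$ vanish at $-1$ and $1$, equal $p(v)$ at the offset of each diagonal $v$ of the corresponding direction, and are linear in between. Thus $f\in\mF$. By concavity of $\eta$, the diagonals contribute at most $\int\eta(1-f^+)+\int\eta(1-f^-)$ to $H_n(p)$, while the rows and columns contribute at most $2\eta(\eps)$. Therefore
\[
\phi(V)\le H_n(p)\le H(f)+o(1).
\]

It remains to correct the horizontal and vertical integrals of $f$. The step functions $a(x)=1-\int f(x,t)\,dt$ and $b(y)=1-\int f(t,y)\,dt$ on $I$ take values in $[0,1]$ and have integral $\eps$. With $\kappa$ as in Example \ref{ex:kappa}, define on $I^2$
\[
k(x,y)=\kappa(x,y)+\frac{a(x)+b(y)-\eps}{12\eps},
\qquad
g=\frac{f+12\eps k}{1+12\eps}.
\]
We have $k\ge\frac16-\frac1{12}>0$ and $k^\pm\le\frac56+\frac2{12}=1$, so $k,g\in\mF$. The horizontal and vertical integrals of $f+12\eps k$ all equal $1+12\eps$, so $g$ is a profile. Moreover $\int k=13/12$ and $k\le1/\eps$ for large $n$, whence $H(k)\ge-\frac{13}{12}\log(1/\eps)-3$. By concavity,
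\[
H(f)\le(1+12\eps)H(g)-12\eps H(k)\le H(g)+o(1).
\]
Altogether,
\begin{equation}\label{eq:chain}
L_n\le\phi(V)+o(1)\le H(g)+o(1)\le H^*+o(1),
\end{equation}
which is the upper bound in Theorem \ref{thm:bounds}.

\section{Lower bound}\label{sec:lower}

Fix a profile $g$. By concavity $H((1-t)g+t\kappa)\ge(1-t)H(g)+tH(\kappa)$, and the right side tends to $H(g)$ as $t\downarrow0$. It is therefore enough to prove the lower bound for these mixtures, and we may assume that $\sup g^\pm<1$. Let $n$ be large and set
\[
\rho=\frac1{\log\log n},\qquad\beta=\rho^7.
\]

\subsection{Reserving diagonals}

Given a set $R$ of diagonals, call a position \textbf{spare} if both of its diagonals are in $R$. We use Hoeffding's inequality \cite{Hoeffding}: a sum of at most $n$ independent random variables with values in $[0,c]$ differs from its mean by $t$ or more with probability at most $2\exp(-2t^2/(nc^2))$.

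\begin{lem}\label{lem:reserve}
There is a set $R$ of diagonals with the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Every row and every column contains at least $\rho^2n/2$ spare positions.
\item\label{R2} For all $X,Y\subseteq[n]$, the set $X\times Y$ contains at least $\rho^2|X||Y|-n^{1.9}$ spare positions.
\item\label{R3} $\phi(V\setminus R)\ge H(g)-o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put each diagonal in $R$ independently with probability $\rho$. We show that each property holds w.h.p. The positions in a row or column have no diagonals in common, so they are spare independently, each with probability $\rho^2$. Hoeffding's inequality and a union bound give \ref{R1}.

For \ref{R2} let $A$ be the matrix with entries $A_{ij}=\mathbf 1[(i,j)\text{ is spare}]-\rho^2$. Its operator norm satisfies
\[
\|A\|^4\le\operatorname{tr}\bigl((AA^T)^2\bigr)=\sum_{i,i',j,j'}A_{ij}A_{ij'}A_{i'j}A_{i'j'}.
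\]
Unless $i=i'$, $j=j'$, or $|i-i'|=|j-j'|$, the four factors are independent and the term has mean zero. So $\E\|A\|^4=O(n^3)$, and w.h.p.\ $\|A\|\le n^{0.9}$. Then $|\mathbf 1_X^TA\mathbf 1_Y|\le n^{1.9}$ for all $X,Y$.

For \ref{R3} let
\[
p_z=\frac{(1-n^{-1/3})\,g(\hat z)}{(1-\rho)^2\,n}\quad\text{if }z\cap R=\emptyset,
\qquad p_z=0\quad\text{otherwise}.
\]
If $v$ is a row or column, then $p(v)$ is a sum of independent terms of size $O(1/n)$, with mean $1-n^{-1/3}+O(1/n)$ by Observation \ref{obs:riemann}. If $v$ is a diagonal with offset $s$, then conditionally on $v\notin R$ the same holds with mean $g^\pm(s)+o(1)$. By Hoeffding's inequality, w.h.p.\ $p(v)$ is within $n^{-0.4}$ of this mean for every $v\notin R$, and also $|R|\le5\rho n=o(n)$.

In that case $p$ is a fractional configuration with $\eps(p)\le2n^{-1/3}$. The numbers $np_z$ are bounded and equal $g(\hat z)+o(1)$ for all but $o(n^2)$ positions. Also $p(v)=g^\pm(s)+o(1)$ for all but $o(n)$ diagonals, and $p(v)=1-o(1)$ for all rows and columns. Passing from Riemann sums to integrals gives $H_n(p)=H(g)+o(1)$. Now \ref{R3} follows from Lemma \ref{lem:dual}.
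\end{proof}

\subsection{Completion}

Fix $R$ as in Lemma \ref{lem:reserve}. Let $N_k$ be the number of partial configurations with $n-k$ queens that use no diagonal of $R$.

\begin{lem}\label{lem:complete}
If $k\le\beta n$ then $N_k\le\mQ(n)\,(n/\beta)^k/(k!)^2$.
\end{lem}

\begin{proof}
For $0\le j\le k$ let $\mN_j$ be the set of partial configurations with $n-j$ queens, at most $3(k-j)$ of which use a diagonal of $R$. Then $|\mN_k|=N_k$ and $|\mN_0|\le\mQ(n)$.

Let $j\ge1$ and $M\in\mN_j$. Choose an empty row $r$ and an empty column $c$; there are $j^2$ choices. For an ordered pair of queens of $M$, consider the switch
\[
(r_1,c_1),\ (r_2,c_2)\quad\longrightarrow\quad(r,c_1),\ (r_1,c_2),\ (r_2,c).
\]
By \ref{R1}, at least $\rho^2n/2-j\ge\rho^2n/3$ choices of the first queen make $(r,c_1)$ spare. Let $X$ be the set of their rows. Likewise, at least $\rho^2n/3$ choices of the second queen make $(r_2,c)$ spare. Let $Y$ be the set of their columns. By \ref{R2}, at least $\rho^6n^2/10$ pairs make all three new positions spare. We discard a pair in each of the following cases.
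\begin{itemize}
\item The two queens coincide. This excludes at most $n$ pairs.
\item A new position is on a diagonal used by $M$. At most $6k$ diagonals of $R$ are used by $M$, and each contains a specified one of the three new positions for at most $n$ pairs. This excludes at most $18kn$ pairs.
\item Two new positions share a diagonal. One of the two is $(r,c_1)$ or $(r_2,c)$, and so depends on only one of the queens. Given that queen, there are at most two choices for the other. This excludes at most $6n$ pairs.
\end{itemize}
As $k\le\rho^7n$ and $\rho\to0$, at least $\beta n^2$ pairs remain. For each of them the switch produces a member of $\mN_{j-1}$.

The resulting configuration and the ordered triple of new queens determine $M$ and all the choices. Hence $|\mN_j|\,j^2\beta n^2\le|\mN_{j-1}|\,n^3$. Applying this for $j=k,\ldots,1$ proves the lemma.
\end{proof}

\subsection{Proof of the lower bound}

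By \eqref{eq:Z} and \ref{R3},
\[
e^{nH(g)-o(n)}\le n^{-n/2}Z(V\setminus R)=\sum_{k=0}^nN_k\,n^{k/2-n}.
\]
Since $N_k\le\binom nkn^{n-k}$, the terms with $k>\beta n$ sum to at most $(2n^{-\beta/2})^n$. This is negligible compared with the left side, because $\beta\log n\to\infty$. By Lemma \ref{lem:complete} the other terms sum to at most
\[
\frac{\mQ(n)}{n^n}\sum_{k\ge0}\frac{(n^{3/2}/\beta)^k}{(k!)^2}
\le\frac{\mQ(n)}{n^n}\exp\bigl(2n^{3/4}\beta^{-1/2}\bigr)
=\frac{\mQ(n)}{n^n}\,e^{o(n)}.
\]
Thus $L_n\ge H(g)-o(1)$, and Theorem \ref{thm:bounds} is proved.

\section{Explicit bounds on $H^*$}\label{sec:explicit}

The next two claims give Claim \ref{clm:numbers} and so finish the proof of Theorem \ref{thm:main}. For the first, the profile of Example \ref{ex:kappa} is already good enough.

\begin{clm}
$H^*\ge H(\kappa)>-1.9449$.
\end{clm}

\begin{proof}
We have $H(\kappa)=-\int\kappa\log\kappa+4\int_0^1\eta(h)-3$. Let $m_j=\int_0^1P^j$. Integration by parts gives $(2j+1)m_j=1-jm_{j-1}$, so
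\[
(m_1,\ldots,m_6)=\left(0,\tfrac15,\tfrac2{35},\tfrac3{35},\tfrac4{77},\tfrac{53}{1001}\right).
\]
The series $(1-t)\log(1-t)=-t+\sum_{j\ge2}t^j/(j(j-1))$ yields
\[
\int\kappa\log\kappa=\sum_{j\ge2}c_jm_j^2,\qquad c_j=\frac{(5/6)^j}{j(j-1)},\qquad\sum_{j\ge2}c_j=\frac{5-\log6}{6}.
\]
The terms $c_jm_j^2$ with $j\le5$ sum to less than $0.014554$. For $j\ge6$ we have $|m_j|\le m_6$, and $\sum_{j\ge6}c_j<0.031$. Hence $\int\kappa\log\kappa<0.014641$.

For $\int_0^1\eta(h)$ we use Simpson's rule with spacing $1/20$. The values $10^5\eta(h(j/20))$ for $j=0,\ldots,20$, rounded down and read row by row, are
\[
\begin{array}{rrrrrrr}
29862&30517&31216&32017&32940&33959&34997\\
35926&36583&36780&36335&35086&32924&29810\\
25795&21039&15817&10533&5705&1962&0
\end{array}
\]
so Simpson's sum is at least $(0.29862+4\cdot2.67629+2\cdot2.52312)/60>0.2675$. The error of the rule is at most $\max|(\eta\circ h)^{(4)}|/(180\cdot20^4)$, which we now bound.

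On $[0,1]$ we have $h'=\frac16+5s^2(1-s^2)$, and therefore
\[
\tfrac16\le h\le1,\qquad0<h'\le\tfrac32,\qquad|h''|\le10s,\qquad|h'''|\le50,\qquad|h^{(4)}|\le120.
\]
By the AM--GM inequality, $1+4s^3\ge3s$ and $2+30s^3\ge21s^2$. It follows that $6h\ge1+s+4s^3\ge4s$ and
\[
6(3h-h')\ge(2+30s^3-21s^2)+3s(1+4s^3-3s)\ge0.
\]
So $(h'')^2/h\le150$ and $h'/h\le3$. Consequently
\begin{align*}
|(\eta\circ h)^{(4)}|
&=\left|h^{(4)}(1+\log h)+\frac{4h'h'''}{h}+\frac{3(h'')^2}{h}-\frac{6(h')^2h''}{h^2}+\frac{2(h')^4}{h^3}\right|\\
&\le120+600+450+540+81<1800.
\end{align*}
The error is thus below $0.0000625$, and
\[
H(\kappa)>-0.014641+4(0.2675-0.0000625)-3=-1.944891.\qedhere
\]
\end{proof}

\begin{clm}
$H^*<-1.94$.
\end{clm}

\begin{proof}
By Theorem \ref{thm:bounds} and \eqref{eq:chain}, $\phi(V)\to H^*$. We bound $\phi(V)$ by evaluating $\Psi_V$ at one point. Let
\[
a(x)=\tfrac92e^{-4x^2},\qquad b(s)=\tfrac3{16}(1+5s^2).
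\]
Set $u_v=n^{-1/4}a(x)$ for a row or column with center coordinate $x$, and $u_v=b(s)$ for a diagonal with offset $s$. Then $\Psi_V(u)/n-\frac12\log n$ converges to $D_1+D_2+D_3$, where
\begin{align*}
D_1&=-2\int_I(1+\log a)=-\tfrac43-2\log\tfrac92<-4.3414,\\
D_2&=4\int_0^1(b-1-\log b)=6-4\log\tfrac98-\tfrac8{\sqrt5}\arctan\sqrt5<1.4136,\\
D_3&=\int_{I^2}a(x)a(y)b(y+x)b(y-x)\,dx\,dy.
\end{align*}
To evaluate $D_3$ let $\mu_j=\int_0^1t^je^{-t^2}dt$. Then
\[
\mu_0=0.746824\ldots,\qquad\mu_2=\frac{\mu_0-e^{-1}}2=0.189472\ldots,\qquad\mu_4=\frac{3\mu_2-e^{-1}}2=0.100268\ldots
\]
Since $b(y+x)b(y-x)=(3/16)^2\bigl(1+10(x^2+y^2)+25(x^2-y^2)^2\bigr)$,
\[
D_3=\left(\tfrac{27}{32}\right)^2\left(\mu_0^2+5\mu_0\mu_2+\tfrac{25}8(\mu_0\mu_4-\mu_2^2)\right)<0.9875.
\]
Therefore $H^*\le D_1+D_2+D_3<-1.9403$.
\end{proof}

\section{Typical structure}\label{sec:structure}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
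Let $p$, $f=f_n$, and $g=g_n$ be as in Section \ref{sec:upper}. Since $L_n\to H^*$, the chain \eqref{eq:chain} shows that $H(g_n)\to H^*$ and
\begin{equation}\label{eq:tight}
n^{-n/2}\mQ(n)=e^{\psi(V)+o(n)}.
\end{equation}
Pinsker's inequality states that $\int F\log(F/G)\ge\frac12\|F-G\|_1^2$ for probability densities $F,G$. Taking $G=(g_m+g_n)/2$ and $F=g_m,g_n$, and using the concavity of the diagonal terms of $H$, we get
\[
H^*\ge H(G)\ge\tfrac12\bigl(H(g_m)+H(g_n)\bigr)+\tfrac18\|g_m-g_n\|_1^2.
\]
So $g_n$ converges in $L^1$ to the density of a probability measure $\gamma^*$. As $\|f_n-g_n\|_1=O(\eps(p))=o(1)$, the functions $f_n$ have the same limit.

We may assume $\delta\le1$. Let $A\subseteq[n]^2$, $p(A)=\sum_{z\in A}p_z$, and $\theta=\pm\delta/4$. Multiply the weights of the positions in $A$ by $e^\theta$. At the old minimizer the new potential equals $\psi(V)+(e^\theta-1)p(A)\le\psi(V)+\theta p(A)+\theta^2n$. Lemma \ref{lem:key} for the new weights, together with \eqref{eq:tight}, gives
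\[
\E\,e^{\theta|q\cap A|}\le\exp\bigl(\theta p(A)+\theta^2n+o(n)\bigr)
\]
uniformly in $A$. By Markov's inequality, $\bigl||q\cap A|-p(A)\bigr|\ge\delta n/2$ with probability at most $\exp(-\delta^2n/16+o(n))$.

Take a union bound over the $O(n^4)$ sets $A=\{z:\hat z\in T\}$, where $T$ is a rectangle with sides parallel to the diagonals. The squares cut by the boundary of $T$ lie on $O(1)$ diagonals, so $\gamma_q(T)=|q\cap A|/n+O(1/n)$ and $\int_Tf_n=p(A)/n+O(1/n)$. Hence $d_\diamond(\gamma_q,\gamma^*)\le\delta/2+o(1)$ except with probability $\exp(-\Omega_\delta(n))$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item Lemma \ref{lem:key} uses little about the chessboard beyond the fact that two lines meet at most once. With induction on the number of vertices, the same proof applies to matchings in any linear $k$-uniform hypergraph on $N$ vertices with edge weights at most $\omega$. It gives $|\log Z-\psi|=O_k(\omega N)$, with no assumption on the degrees.

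\item Simkin derives Theorems \ref{thm:main} and \ref{thm:structure} from a large deviations principle on his space of limit objects. The present argument does not need that principle, and we have not reproved it.

\item The error in \eqref{eq:Z} is only $O(\sqrt n)$. The larger losses come from correcting the marginals and from reserving diagonals, where we chose parameters for convenience. It would be interesting to determine the order of $\log\mQ(n)-n\log n+\alpha n$.
\end{itemize}

\end{document}
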